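# Short Proofs of Straggler Resilience and Numerical Robustness for Convolutional Coded Matrix Computation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Das, Ramamoorthy and Vaswani introduced convolutional codes that protect distributed matrix multiplication against stragglers. Their guarantees rest on two theorems. The first, proved with Schur polynomials, says that the code is maximum-distance-separable (MDS). The second, imported from the theory of block Toeplitz matrices, bounds the extreme eigenvalues associated with decoding and identifies their limits. We give a self-contained proof of each, one or two paragraphs long. The MDS property holds because a step of Gaussian elimination leaves the degree of every remaining entry unchanged. This argument needs no permutations, counting or positivity, and it covers every choice of nonzero weights. The eigenvalue theorem follows from one finite sum over roots of unity, tested on a polynomial that vanishes at all but a fixed number of them.

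**Index Terms.** Coded computation, convolutional code, MDS property, Gaussian elimination, condition number.

## I. Introduction

A matrix product that is spread over many machines can be held up by the slowest of them. Coded computation gives the $n$ workers redundant tasks, so that the master can finish after hearing from any $k$. Over the reals, two things must be checked: each of the possible decoding systems must be invertible, and none should be badly conditioned.

The work of [1] addresses both with a generator matrix whose entries are monomials in an indeterminate $D$. Its Theorem 1 gives invertibility, and its Theorem 2 controls the conditioning. In this work we prove both theorems in full using only basic linear algebra. Table I places our proof of the first theorem beside the other proofs known to us.

**Table I.** Routes to the MDS property.

| Approach | What it needs | Covers all nonzero weights? |
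|---|---|---|
| Schur polynomials [1], [3] | Bialternant formula and expansion over tableaux | No |
| Substituting a real $D>1$ [4] | Descartes' rule of signs, or Rolle's theorem and induction | No |
| Top term of the determinant | Leibniz formula and the strict rearrangement inequality [5] | Yes |
| Zigzag-type decoding [6], [7] | A proof that the decoder never stalls | Yes, after adaptation |
| **This paper** | **One row reduction and induction** | **Yes** |

We fix notation in Section II and review earlier work in Section III. Sections IV and V state the two theorems, Section VI compares the proofs with their shortest alternatives, and Section VII concludes. The proofs of the theorems are in the Appendix.

## II. Problem Formulation

Write $[\ell]=\{0,\dots,\ell-1\}$ and let $n=k+s$ with $k,s\ge1$. Fix integers

$$0\le a_0<\dots<a_{s-1},\qquad 0\le b_0<\dots<b_{k-1},$$

and a real $k\times s$ matrix of weights $\mathbf R=(r_{ij})$. The generator matrix is

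$$\mathbf G(D)=\big[\;\mathbf I_k\;\big|\;\mathbf Y(D)\;\big],\qquad \mathbf Y(D)_{ij}=r_{ij}D^{a_jb_i}.\tag{1}$$

The *all-ones* code of [1] has $r_{ij}=1$, and the *random* code draws the weights from a continuous distribution. No entry of $\mathbf G(D)$ has degree above $d=a_{s-1}b_{k-1}$.

The unknowns form a row vector $\mathbf u(D)$ of $k$ polynomials of degree less than $q$. Worker $\ell$ returns the coefficients of the $\ell$-th entry of $\mathbf u(D)\mathbf G(D)$. If the workers in a set $\mathcal I\subset[n]$ with $|\mathcal I|=k$ respond, the master learns $\mathbf u(D)\mathbf G_{\mathcal I}(D)$, where $\mathbf G_{\mathcal I}(D)$ consists of the columns indexed by $\mathcal I$.

Let $\mathbf u$ be the row vector of the $kq$ coefficients of $\mathbf u(D)$. The decoding matrix $\tilde{\mathbf G}_{\mathcal I}$ of [1, Definition 2] is the real matrix for which

$$\mathbf u\,\tilde{\mathbf G}_{\mathcal I}\ \text{ lists the coefficients of }\ \mathbf u(D)\mathbf G_{\mathcal I}(D).\tag{2}$$

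By linearity, (2) also holds for complex $\mathbf u$. The goals are to show that every $\mathbf G_{\mathcal I}(D)$ is nonsingular, and to bound the condition number $\kappa(\tilde{\mathbf G}_{\mathcal I})$.

## III. Background, Related Work and Summary of Contributions

Polynomial codes [2] reduce decoding to interpolation at real points, which is ill-conditioned for large $n$. The construction (1) keeps the Vandermonde pattern but replaces the real points by powers of $D$, so that encoding becomes shifting and adding.

### A. Related Work

The proof of the MDS property in [1] factors each minor of the all-ones parity matrix into a Vandermonde determinant and a Schur polynomial [3]. Shorter routes are known. For real $D>1$, that parity matrix is a generalized Vandermonde matrix and hence totally positive [4]. Alternatively, the rearrangement inequality [5] shows that exactly one term in the permutation expansion of a minor has the largest degree.

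In coding theory, the closest earlier work is that of Sung and Gong [6]. They proved that binary shift-and-add codes are decodable whenever the exponents have *increasing differences*, as the exponents $a_jb_i$ do. Fu, Yang and Xiao [7] refined this condition and gave an explicit schedule for recovering the bits.

Increasing differences is the strict Monge condition, up to sign. Treating a Monge array from one corner goes back to Hoffman [8]. Its link with nonvanishing minors appears in Craven and Csordas [9] and, for degrees and valuations, in Gaubert and Niv [10]. Thus the inequality that we use is old, as is the principle that it forces nonsingularity. Our contribution is the short derivation. We have not seen it given for these codes, though an argument this brief may be folklore.

For the eigenvalue theorem, [1] computes the Toeplitz blocks of $\tilde{\mathbf G}_{\mathcal I}\tilde{\mathbf G}_{\mathcal I}^*$ and invokes a result of Gazzah, Regalia and Delmas [11]. Results of this kind descend from Szegő's work, in which the quadratic form is written as an integral [12], [13]. The approach nearest to ours compares a banded Toeplitz matrix with a circulant and uses eigenvalue interlacing [14], [15]. Our identity (5) is the circulant embedding written in polynomial language. Making a test polynomial vanish at unwanted nodes is a classical device from Gaussian quadrature.

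### B. Summary of Contributions

- We prove [1, Theorem 1] by one step of Gaussian elimination and induction. The same proof handles the all-ones and random codes, so no separate genericity argument is needed.
- We prove all four assertions of [1, Theorem 2] from one finite identity, without using any result on Toeplitz matrices.
- The second proof also shows how fine the frequency grid used in [1] has to be for its condition number bound to be rigorous.

## IV. Straggler Resilience of the Convolutional Code

### A. Simple Illustrative Example

Take $(a_0,a_1,a_2)=(b_0,b_1,b_2)=(1,2,4)$ with unit weights. Up to the order of its rows, this is the matrix that [1] treats by listing Young tableaux. Clearing the first column gives

$$
\begin{bmatrix}D&D^2&D^4\\ D^2&D^4&D^8\\ D^4&D^8&D^{16}\end{bmatrix}
\longrightarrow
\begin{bmatrix}D&D^2&D^4\\ 0&D^4-D^3&D^8-D^5\\ 0&D^8-D^5&D^{16}-D^7\end{bmatrix}.
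$$

The four lower-right entries have changed, but their degrees have not. The next step subtracts from $D^{16}-D^7$ a term of degree $8+8-4=12$, so the last pivot still has degree $16$. No pivot vanishes, and the matrix is nonsingular.

### B. The MDS Property

The example is typical, as the proof in Appendix A shows.

**Theorem 1.** *If all the weights $r_{ij}$ are nonzero, then every $k\times k$ submatrix of $\mathbf G(D)$ is nonsingular, i.e., its determinant is a nonzero polynomial.*

Consequently, the outputs of any $k$ workers determine $\mathbf u(D)$. The case $r_{ij}=1$ is [1, Theorem 1], and the further choice $a_j=j$, $b_i=i$ is [1, Corollary 1]. Weights drawn from a continuous distribution are almost surely nonzero, which gives [1, Corollary 2].

**Remark 1.** The hypothesis on the weights is also necessary. If $r_{ij}=0$, take parity column $j$ together with all identity columns other than the $i$-th. Row $i$ of this submatrix is zero.

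## V. Numerical Stability Analysis

Fix $\mathcal I$ and arbitrary real weights. For $z$ on the unit circle, define

$$\mathbf T_q=\tilde{\mathbf G}_{\mathcal I}\tilde{\mathbf G}_{\mathcal I}^*,\qquad \mathbf H(z)=\mathbf G_{\mathcal I}(z)\mathbf G_{\mathcal I}(z)^*.$$

The first matrix is $kq\times kq$, while the second is only $k\times k$. Let

$$m=\min_{|z|=1}\lambda_{\min}(\mathbf H(z)),\qquad M=\max_{|z|=1}\lambda_{\max}(\mathbf H(z)).$$

Both extrema are attained, by continuity.

### A. Bounding the Condition Number

The following is [1, Theorem 2], with $z=e^{\mathrm i\omega}$. It is proved in Appendix B.

**Theorem 2.** *For every $q\ge1$,*

$$m\le\lambda_{\min}(\mathbf T_q)\le\lambda_{\max}(\mathbf T_q)\le M.\tag{3}$$

*Moreover, $\lambda_{\min}(\mathbf T_q)\to m$ and $\lambda_{\max}(\mathbf T_q)\to M$ as $q\to\infty$.*

When $m>0$, it follows that $\kappa(\tilde{\mathbf G}_{\mathcal I})\le\sqrt{M/m}$ for all $q$, and that no smaller constant works for all $q$.

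**Example 1.** Let $\mathbf G_{\mathcal I}(D)=\begin{bmatrix}1&1\\1&D\end{bmatrix}$. The eigenvalues of $\mathbf H(z)$ are $2\pm|1+z|$, so $m=0$ and $M=4$. (The upper limit is printed as $2$ in [1, Example 2].) To check this directly, note that $\mathbf T_q-2\mathbf I$ is the adjacency matrix of a path on $2q$ vertices. The extreme eigenvalues of $\mathbf T_q$ are therefore $2\pm2\cos\frac{\pi}{2q+1}$.

### B. Computing the Bound on a Grid

In practice, [1] estimates $m$ and $M$ from finitely many equally spaced frequencies. Our proof justifies this once the grid is fine enough.

**Corollary 1.** *For any $N\ge q+d$, the inequalities (3) remain true when $m$ and $M$ are computed over the $N$-th roots of unity only.*

In particular, a frequency grid of spacing $\pi/L$ gives a rigorous bound whenever $2L\ge q+d$.

## VI. Comparison with the Shortest Known Proofs

**Comparing the proofs of Theorem 1.** The shortest earlier proof known to us expands a minor over all permutations. It then proves the strict rearrangement inequality, by an exchange argument, to isolate one term. Our proof uses the same basic inequality, $(a_j-a_0)(b_i-b_0)>0$, but applies it directly to a matrix entry. The expansion and the optimization over permutations both disappear. That proof was already short, so the saving over it is much smaller than the saving over [1].

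Proofs through zigzag decoding must follow the unresolved symbols of a message across all the parity equations. They yield a decoder as well, which ours does not. The proof by real substitution needs root counting for real functions and does not cover arbitrary weights.

**Comparing the proofs of Theorem 2.** The usual direct proof obtains (3) from Parseval's integral. The limits then need a second estimate, either the concentration of the Fejér kernel or a bound on the boundary terms of a truncated sinusoid. The circulant proof needs a diagonalization and an interlacing theorem. In our proof a single finite identity gives both the bounds and the limits. The test vector has exactly zero weight away from the extremal frequency's $d+1$ nearest grid points, so there are no tails or boundary terms to estimate.

## VII. Conclusions and Future Work

Both guarantees of [1] follow from elementary operations on polynomials. Row reduction preserves degrees, which gives the MDS property. A polynomial of degree $q-1$ can be given any $q-1$ roots, which gives the eigenvalue limits. Neither argument says how to choose the weights so that $M/m$ is small for every $\mathcal I$ at once. An explicit choice with a provable bound would be a natural next step.

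## Appendix

### A. Proof of Theorem 1

We work with rational functions in $D$, where $\deg(f/g)=\deg f-\deg g$ for nonzero polynomials $f$ and $g$. Degrees add under multiplication, and subtracting a term of smaller degree does not change the degree.

*Proof.* An identity column of the submatrix has a single nonzero entry. Deleting that column and the row of that entry does not affect nonsingularity. After all such deletions we are left with a square submatrix $\mathbf X$ of $\mathbf Y(D)$. Renumbering the surviving exponents in increasing order, its entries are nonzero and satisfy

$$\deg X_{ij}=a_jb_i.\tag{4}$$

We show by induction on the size that every square matrix of nonzero rational functions satisfying (4), for strictly increasing sequences $a$ and $b$, is nonsingular. Sizes $0$ and $1$ are trivial. Otherwise, use the pivot $X_{00}\ne0$ to clear the rest of column $0$. For $i,j\ge1$, this subtracts from $X_{ij}$ the term $X_{i0}X_{0j}/X_{00}$, whose degree is

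$$a_0b_i+a_jb_0-a_0b_0\;=\;a_jb_i-(a_j-a_0)(b_i-b_0)\;<\;a_jb_i.$$

Hence the block with $i,j\ge1$ still has nonzero entries satisfying (4). It is nonsingular by induction, and therefore so is $\mathbf X$. ∎

### B. Proof of Theorem 2 and Corollary 1

All norms are Euclidean. Recall that the extreme eigenvalues of a Hermitian matrix $\mathbf T$ are the extreme values of $\mathbf u\mathbf T\mathbf u^*/\mathbf u\mathbf u^*$ over nonzero complex row vectors $\mathbf u$.

*Proof of Theorem 2.* Let $N=q+d$ and let $Z$ be the set of $N$-th roots of unity. Since $\sum_{z\in Z}z^h=0$ for $0<|h|<N$, any vector $\mathbf v(D)$ of polynomials of degree less than $N$, with coefficient vector $\mathbf v$, satisfies $\sum_{z\in Z}\|\mathbf v(z)\|^2=N\|\mathbf v\|^2$. Apply this to $\mathbf u(D)\mathbf G_{\mathcal I}(D)$ and to $\mathbf u(D)$. By (2), for every $\mathbf u\neq\mathbf 0$,

$$\frac{\mathbf u\mathbf T_q\mathbf u^*}{\mathbf u\mathbf u^*}=\frac{\sum_{z\in Z}\mathbf u(z)\mathbf H(z)\mathbf u(z)^*}{\sum_{z\in Z}\mathbf u(z)\mathbf u(z)^*}.\tag{5}$$

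Each term of the numerator lies between $m$ and $M$ times the matching term of the denominator. This proves (3).

For the limits, pick $z_0$ on the unit circle and a unit row vector $\mathbf x$ such that the continuous function $f(z)=\mathbf x\mathbf H(z)\mathbf x^*$ has $f(z_0)=m$. Let $S$ consist of the $d+1$ points of $Z$ nearest to $z_0$, with ties broken arbitrarily, and take

$$\mathbf u(D)=\mathbf x\prod_{\zeta\in Z\setminus S}(D-\zeta).$$

The product has degree $N-(d+1)=q-1$, so this choice is admissible. It makes the right side of (5) a weighted average of the values of $f$ on $S$. Hence

$$m\le\lambda_{\min}(\mathbf T_q)\le\max_{z\in S}f(z).$$

Every point of $S$ is within arc length $\pi(d+1)/(q+d)$ of $z_0$, so the right side tends to $f(z_0)=m$ as $q\to\infty$. Choosing $z_0$ and $\mathbf x$ with $f(z_0)=M$ instead gives $\min_{z\in S}f(z)\le\lambda_{\max}(\mathbf T_q)\le M$, and hence the other limit. ∎

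*Proof of Corollary 1.* The derivation of (5) is valid for every $N\ge q+d$, and (5) involves $\mathbf H(z)$ only at points $z\in Z$. ∎
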